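\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Inhomogeneous Muskat Problem with Lipschitz Data of Any Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
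\maketitle

\begin{abstract}
We study two fluids of different densities and viscosities in a porous medium whose permeability jumps across a horizontal line. A bounded Lipschitz interface above this line generates a unique global solution if its slope is small and its initial velocity, multiplied by the viscosity contrast, is small. The amplitude of the interface and its distance to the line are arbitrary. The solution is instantly analytic, satisfies a maximum principle and flattens at an algebraic rate. For equal viscosities only the slope is restricted. For any two different viscosities a slope condition cannot suffice: there are smooth graphs, arbitrarily small in $W^{1,\infty}\cap H^{3/2}$, that violate the Rayleigh--Taylor condition although the denser fluid lies below.
\end{abstract}

\section{Introduction}
The inhomogeneous Muskat problem describes the boundary between two immiscible fluids in a layered porous medium. In the plane, the velocity $u$ and the pressure $p$ obey Darcy's law,
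\begin{equation}\label{darcy}
\frac{\mu}{\kappa}\,u=-\nabla p-(0,\mathrm g\rho),\qquad \nabla\cdot u=0,
\end{equation}
with viscosity $\mu$, permeability $\kappa$, density $\rho$ and gravity $\mathrm g$. The interface is a graph $y=f(x,t)$, and the permeability jumps across $y=-h_2$. This gives three regions
\[
D_1=\{y>f\},\qquad D_2=\{-h_2<y<f\},\qquad D_3=\{y<-h_2\},
\]
in which $(\mu,\rho,\kappa)$ equals $(\mu_1,\rho_1,\kappa_1)$, $(\mu_2,\rho_2,\kappa_1)$ and $(\mu_2,\rho_2,\kappa_2)$ respectively. The relevant constants are
\[
A_\kappa=\frac{\kappa_1-\kappa_2}{\kappa_1+\kappa_2},\qquad A_\mu=\frac{\mu_1-\mu_2}{\mu_1+\mu_2},\qquad A_\rho=\kappa_1\mathrm g\,\frac{\rho_2-\rho_1}{\mu_1+\mu_2}.
\]
Thus $|A_\kappa|,|A_\mu|<1$. We assume $A_\rho>0$ throughout.

The vorticity is carried by the interface and by the line $y=-h_2$, with strengths $\omega_1$ and $\omega_2$, and it determines $u$ through the Biot--Savart law. Write $\langle u\rangle$ for the mean of the one-sided limits of $u$ on the curve in question, and a prime for $\partial_x$. The problem becomes the contour system \cite{PC,PS}
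\begin{equation}\label{contour}
\partial_tf=\langle u\rangle\cdot(-f',1),\qquad \omega_1=2A_\mu\langle u\rangle\cdot(1,f')-2A_\rho f',\qquad \omega_2=-2A_\kappa\langle u\rangle\cdot(1,0).
\end{equation}
The jump of the normal derivative of the pressure across the interface is a positive multiple of
\begin{equation}\label{RT}
\sigma=1-A_\mu A_\rho^{-1}\,\partial_tf .
\end{equation}
The Rayleigh--Taylor condition $\sigma>0$ defines the stable regime.

For $A_\kappa=A_\mu=0$, the height of the interface satisfies a maximum principle \cite{CG}, and slopes less than one give global regularity \cite{Cam}. With a single fluid, Lipschitz data of any size are allowed \cite{DGN}. With two different viscosities, the global results in critical spaces ask for more than a small slope. They concern the Wiener space $\mathcal F^{1,1}$, where $\|f\|_{\mathcal F^{s,1}}=\int|\xi|^s|\hat f|\,d\xi$ \cite{GGPS}, and the larger Besov space $\dot B^1_{\infty,1}$ \cite{Ng}. Local well-posedness in $B^{1+1/p}_{p,1}$ under the Rayleigh--Taylor condition was proved recently in \cite{AMW}. That condition can be lost when the interface turns over \cite{CCFGL}. Whether it holds for every \emph{graph} when $A_\rho>0$ is recorded as an open question by Matioc and Prokert \cite{MP}.

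For $A_\kappa\ne0$, local theory is due to \cite{BCG,PC}, and small $H^2$ data with one fluid are treated in \cite{GS}. The closest work to ours is that of Patel and Shankar \cite{PS}. They obtain global analytic solutions for $f_0\in L^2\cap\mathcal F^{1,1}$ under the two conditions
\begin{equation}\label{PScond}
\|f_0\|_{\mathcal F^{0,1}}<k_0<h_2,\qquad \|f_0\|_{\mathcal F^{1,1}}<k_1,
\end{equation}
where $k_0,k_1$ depend on $|A_\mu|$ and $|A_\kappa|$. For equal viscosities, Alonso-Or\'an and Granero-Belinch\'on \cite{AG} construct periodic weak solutions from small Lipschitz data. Both results restrict the amplitude in terms of the depth of the permeability jump. In the limit case $A_\kappa=1$, $A_\mu=0$ of an impermeable bottom, Zlato\v s \cite{Zl} proved a maximum principle for slopes up to $3/10$, and blow-up for interfaces that touch the bottom.

In this paper we remove the amplitude condition, enlarge the class of data, and decide when a condition on the slope alone is enough. This is so exactly when $A_\mu=0$.

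\section{Main Results}
We write $\|\cdot\|$ for the supremum norm and set
\[
\gamma=\tfrac13,\qquad [g]=\sup_{x\ne x'}\frac{|g(x)-g(x')|}{|x-x'|^\gamma}.
\]
The spaces $C^\gamma$ and $C^{1+\gamma}$ consist of bounded functions. We denote by $H$ the Hilbert transform, by $\Lambda=H\partial_x$ the half Laplacian, and by $\Delta_j$, $S_j$ $(j\in\mathbb Z)$ the dyadic blocks and low frequency cutoffs. Thus $\|f\|_{\dot B^1_{\infty,1}}=\sum_j2^j\|\Delta_jf\|$.

The velocity of a bounded Lipschitz graph of small slope is constructed in Section \ref{sec:velocity}; no decay at infinity is needed. A \emph{solution} on $[0,T]$ is a function $f\in C([0,T];L^\infty)$ that satisfies \eqref{contour} pointwise for $t>0$ and, on compact subsets of $(0,T]$, is bounded in $C^{1+\gamma}$ with $\inf f>-h_2$.

\begin{theorem}\label{main}
There are positive constants $k<\bar k$ and $C$, depending only on $|A_\kappa|$, with the following property. Let $f_0\in W^{1,\infty}(\R)$ satisfy $\inf f_0>-h_2$, let $u_0$ be its velocity, and suppose that
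\begin{equation}\label{hyp}
\|f_0'\|+|A_\mu|A_\rho^{-1}\|u_0\|\le k,
\end{equation}
the second term being absent if $A_\mu=0$. Then there is exactly one global solution with initial value $f_0$ such that
\[
\|f'\|+|A_\mu|A_\rho^{-1}\|u\|+(A_\rho t)^\gamma[f']\le\bar k\qquad\text{for all }t>0.
\]
For $t>0$ it is real analytic in $(x,t)$, it has $\sigma\ge\frac12$, and
\[
\inf f_0\le f\le\sup f_0,\qquad \|f'\|+(A_\rho t)^\gamma[f']\le C\|f_0'\|,\qquad \|u\|\le C(\|u_0\|+A_\rho\|f_0'\|).
\]
\end{theorem}

The hypothesis can be checked without computing $u_0$.

\begin{corollary}\label{besov}
There is $k'>0$, depending only on $|A_\kappa|$, such that a bounded $f_0$ with $\inf f_0>-h_2$ satisfies \eqref{hyp} whenever
\[
\|f_0'\|+|A_\mu|\,\|f_0\|_{\dot B^1_{\infty,1}}\le k'\qquad\text{or}\qquad\|f_0\|_{\mathcal F^{1,1}}\le k'.
\]
\end{corollary}

\begin{theorem}\label{decay}
For every constant $h$ and every $p\in[2,\infty]$, the solution of Theorem \ref{main} satisfies
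\[
\|f(t)-h\|+A_\rho t\,\|f'(t)\|\le C(A_\rho t)^{-1/p}\|f_0-h\|_{L^p}.
\]
\end{theorem}

In particular the slope decays like $t^{-3/2}$ for $L^2$ data. The next theorem shows that the second term of \eqref{hyp} cannot be dropped. With $A_\kappa=0$ it answers the question in \cite{MP} negatively for one-dimensional interfaces.

\begin{theorem}\label{counter}
Let $A_\mu\ne0$, $h_2>0$ and $\epsilon>0$.
\begin{enumerate}
\item[(i)] There is $f_0\in C_c^\infty(\R)$ with $\|f_0\|_{W^{1,\infty}}+\|f_0\|_{H^{3/2}}<\epsilon$ for which $\sigma<0$ at some point.
\item[(ii)] There is a compactly supported $f_0\in C^{3/2}(\R)$, with the same bound, for which \eqref{contour} has no solution in $L^\infty(0,T;C^{1+\gamma})$ for any $T>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The first condition in \eqref{PScond} is replaced by the requirement that the interface stay off the line, and the threshold is uniform in $A_\mu$. Even for $A_\kappa=0$, Theorem \ref{main} covers the bounded small data of \cite{Ng} in the plane. However, $k$ is small and we do not compute it. So we do not recover the numerical ranges in \cite{PS} and \cite{Cam}, nor the weighted Fourier bounds of \cite{PS}. We do not know whether $k$ can be taken independent of $A_\kappa$.
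\end{remark}

The proofs rest on a few facts about Cauchy integrals. Let $\cH$ be the space of functions with $[\Omega]<\infty$, modulo constants. Unless stated otherwise, $O(\eta)$ is an element of $\cH$, or an operator on $\cH$, of norm at most $C\eta$. We often use
\begin{equation}\label{interp}
\|g'\|\le C(r^{\gamma-1}[g]+r^\gamma[g'])\quad(r>0),\qquad\text{hence}\qquad\|g'\|\le C[g]^\gamma[g']^{1-\gamma}.
\end{equation}

If $\phi:\R\to\mathbb C$ and $\|\phi'\|\le\frac14$, then $\zeta=x+i\phi(x)$ parametrizes a Lipschitz graph $\Gamma_\phi$. For $\Omega\in\cH$ and $z$ above $(+)$ or below $(-)$ it, put
\[
\cC^\pm_\phi\Omega(z)=\pm\frac1{2\pi i}\int_\R\Omega\,\Big(\frac1{\zeta-z}-\frac1{\zeta-z_0}\Big)d\zeta ,
\]
where the point $z_0\notin\Gamma_\phi$ only affects an additive constant. Differentiating, and subtracting from $\Omega$ its value at the point nearest to $z$, gives
\begin{equation}\label{cauchy}
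|(\cC^\pm_\phi\Omega)'(z)|\le C[\Omega]\operatorname{dist}(z,\Gamma_\phi)^{\gamma-1}.
\end{equation}
This yields the Plemelj--Privalov theorem: the functions $\cC^\pm_\phi\Omega$ are $\gamma$-H\"older up to $\Gamma_\phi$, with seminorm at most $C[\Omega]$, and their traces add up to $\Omega$. By Liouville's theorem they are, up to constants, the only holomorphic $\gamma$-H\"older pair with this sum. Two consequences follow, the first by compactness and the second by integration by parts.
\begin{itemize}
\item[(a)] If $\phi_n\to\phi$ and $\Omega_n\to\Omega$ locally uniformly, with $[\Omega_n]$ bounded, then the Cauchy integrals and their traces converge locally uniformly modulo constants.
\item[(b)] If $\phi',\Omega'\in C^\gamma$, then $(\cC^\pm_\phi\Omega)'=\cC^\pm_\phi(\Omega'/\zeta')$ modulo constants.
\end{itemize}
For Lipschitz $\chi\ge0$ define
\[
P^\pm_{\phi,\chi}\Omega(x)=\cC^\pm_\phi\Omega\big(x+i\phi(x)\pm i\chi(x)\big),\qquad E^\pm_\chi=P^\pm_{0,\chi},\qquad E_\chi=E_\chi^++E_\chi^-.
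\]
Then $E_\chi\Omega(x)$ is the Poisson extension of $\Omega$ at the point $(x,\chi(x))$, and $E^\pm_\chi=\frac12E_\chi(1\pm iH)$.

\begin{lemma}\label{freeze}
We have $P^\pm_{\phi,\chi}=O((1+\|\chi'\|)^\gamma)$ and $P^\pm_{\phi,\chi}-E^\pm_\chi=O(\|\phi'\|(1+\|\chi'\|)^\gamma)$. For $\chi_1,\chi_2\ge0$, the operators
\[
E^\pm_{\chi_1}E^\pm_{\chi_2}-E^\pm_{\chi_1+\chi_2}\qquad\text{and}\qquad E^\mp_{\chi_1}E^\pm_{\chi_2}
\]
are $O(\|\chi_1'\|+\|\chi_2'\|)$.
\end{lemma}
\begin{proof}
The first bound is the H\"older estimate above. The difference $P^\pm_{s\phi,\chi}\Omega(x)-P^\pm_{s\phi,\chi}\Omega(x')$ is holomorphic in $s$ for $|s|\,\|\phi'\|<\frac14$, so the Schwarz lemma gives the second bound.

The last assertion follows from the first bound if $\|\chi_1'\|+\|\chi_2'\|\ge\frac14$. Otherwise, note that $E^+_{\chi_2}\Omega$ is the trace of a function holomorphic above $\Gamma_{\chi_2}$. Hence $P^+_{\chi_2,\chi_1}E^+_{\chi_2}=E^+_{\chi_1+\chi_2}$ and $P^-_{\chi_2,\chi_1}E^+_{\chi_2}=0$, and the second bound applies. The other sign is symmetric.
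\end{proof}

\subsubsection*{Outline of the Paper}
Section \ref{sec:velocity} estimates the velocity, uniformly in the thickness of $D_2$. Section \ref{sec:max} proves the maximum principle and a linear smoothing estimate. Section \ref{sec:local} treats uniqueness and local analytic solutions. Theorems \ref{main} and \ref{decay} are proved in Section \ref{sec:proof}, and Theorem \ref{counter} in Section \ref{sec:counter}.

Several techniques are borrowed. Scale-invariant, time-weighted H\"older norms are used for Lipschitz data in \cite{KL}, and together with pointwise freezing of coefficients in \cite{CHN}. The maximum principle for dyadic blocks is from \cite{WZ}, and the parameter argument for analyticity is from \cite{An}.

\section{Potential Jump and Velocity}\label{sec:velocity}
From now on we move the permeability jump to $y=0$, so that $f>0$, and rescale time so that $A_\rho=1$. We write $a=A_\mu$ and $b=A_\kappa$. Constants $C,c$ depend only on $|b|$. Constants $K$ may also depend on upper bounds for $\|f\|_{C^{1+\gamma}}$ and $1/\inf f$.

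Let $f$ be bounded and Lipschitz, with $\inf f>0$ and $\eps:=\|f'\|\le\frac14$, and put $\zeta=x+if$. Given a real potential jump $\Omega\in\cH$, with $\omega_1=\omega:=\Omega'$, let $\Phi=\cC_f^-\Omega$ below $\Gamma_f$ and $\Phi=-\cC_f^+\Omega$ above it. Then $V=\Phi'$ is the complex velocity induced by $\omega_1$. Adding the effect of $\omega_2$ amounts to a reflection: $u_1-iu_2$ is the derivative of the complex potential
\[
\Phi(z)+b\,\overline{\Phi(\bar z)}\quad(y>0),\qquad (1-b)\Phi(z)\quad(y<0).
\]
Indeed, its imaginary part is a continuous stream function $\psi$, and the horizontal velocities $(1\pm b)\re V$ on the two sides of $y=0$ have ratio $\kappa_1/\kappa_2$.

The mean of the two traces of the potential on $\Gamma_f$ is
\[
W=\cW\Omega,\qquad \cW=P^-_{f,0}-\tfrac12+bP^+_{-f,2f}.
\]
Therefore \eqref{contour} takes the form
\begin{equation}\label{system}
\cA\Omega:=\Omega-2a\re\cW\Omega=-2f,\qquad \partial_tf=N(f):=-\Psi',\qquad\Psi=\im W.
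\end{equation}
Define coefficients $c_n$ and an operator $M_f$ by
\[
\sum_{n\ge0}c_nz^n=\frac{1-bz}{1-abz},\qquad M_f=\sum_{n\ge0}c_nE_{2nf}H .
\]
Note that $c_0=1$ and $|c_n|\le2|b|^n$.

\begin{lemma}\label{invert}
There is $\eps_0=\eps_0(|b|)>0$ such that, for $\eps<\eps_0$, the operator $\cA$ is invertible on $\cH$, $\cA^{-1}=O(1)$, and
\[
\cS_f:=-2(\im\cW)\cA^{-1}=M_f+O(\eps).
\]
\end{lemma}
\begin{proof}
Lemma \ref{freeze} gives $\cW=-\frac i2H+\frac b2E_{2f}(1+iH)+O(\eps)$. Thus $\cA=1-abE_{2f}+O(\eps)$ and $-2\im\cW=(1-bE_{2f})H+O(\eps)$. By the same lemma, $E_{2f}E_{2nf}$ and $E_{2nf}E_{2f}$ equal $E_{2(n+1)f}+O((n+1)\eps)$, and $HE_{2nf}=E_{2nf}H+O(n\eps)$. Hence $\sum(ab)^nE_{2nf}$ is a two-sided inverse of $\cA$ up to $O(\eps)$. Both claims follow.
\end{proof}

We shall decrease $\eps_0$ finitely many times. The lemma defines $\Omega$ and $u$ in terms of $f$, and it gives $\Psi=\cS_ff$. Set
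\[
U=U(f)=\sup_{z\notin\Gamma_f}|V(z)|,\qquad \delta=\delta(f)=\|f'\|+|a|U.
\]
The reflection formula gives $cU\le\|u\|\le2U$. Suppose that $f_n\to f$ locally uniformly, with $\|f_n\|$ bounded, $\inf f>0$ and slopes at most $\eps<\eps_0$. By (a) and the invertibility of $\cA$,
\begin{equation}\label{weak}
\Psi(f_n)\to\Psi(f)\text{ and }V(f_n)\to V(f)\text{ locally uniformly},\qquad U(f)\le\liminf U(f_n).
\end{equation}
Here the first convergence is modulo constants and the second is off $\Gamma_f$.

Let $\cO=\{f\in C^{1+\gamma}:\inf f>0,\ \|f'\|<\eps_0\}$, a convex set, and let $\cH^1=\{\Omega\in\cH:\Omega'\in C^\gamma\}$. For $f\in\cO$ and $\Omega\in\cH^1$, let $w=w_1-iw_2$ be the mean of the traces of $u_1-iu_2$ on $\Gamma_f$. Then $W'=w\zeta'$, and by (b),
\begin{equation}\label{w}
w=(P^-_{f,0}-\tfrac12)(\omega/\zeta')+bP^+_{-f,2f}(\omega/\bar\zeta')\quad\text{in }\cH.
\end{equation}
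In this notation \eqref{system} reads
\begin{equation}\label{omega}
\omega=2a(w_1+w_2f')-2f',\qquad N=w_2-w_1f'.
\end{equation}
In particular $\|\omega\|\le C\delta$.

\begin{lemma}\label{regular}
The maps $f\mapsto\Omega$ and $f\mapsto W$ are real analytic from $\cO$ to $\cH^1$, with bounds $K$ on complex balls of radius $1/K$. Moreover,
\begin{gather}
[\omega]+[\omega/\zeta']+[w]\le C(1+\delta)[f'],\qquad [w_2+M_ff']\le C\delta[f'],\label{E1}\\
U\le C\big(r^{\gamma-1}[f]+r^\gamma(1+\delta)[f']\big)\qquad(r>0).\label{U1}
\end{gather}
\end{lemma}
\begin{proof}
Take any real $\Omega\in\cH^1$ and put $G=\cA\Omega$, so that $G'=\omega-2a(w_1+w_2f')$. From \eqref{w},
\begin{equation}\label{pair}
\begin{aligned}
w&=\cW\omega+O(\eps[\omega]+\|\omega\|[f']),\\
\cA\omega&=G'+O\big(\eps[\omega]+\eps[w]+(\|\omega\|+|a|\|w\|)[f']\big).
\end{aligned}
\end{equation}
Lemma \ref{invert} and the smallness of $\eps$ give
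\[
[\omega]+[w]\le C[G']+C(\|\omega\|+|a|\|w\|)[f'].
\]
Applying \eqref{cauchy} at distance at least $r$ from $\Gamma_f$, and (b) closer to it, we also get
\[
\|\omega\|+\|w\|\le C\sup|V|\le C(r^{\gamma-1}[\Omega]+r^\gamma[\omega/\zeta']).
\]
With $r$ small, these two bounds yield $\|\Omega\|_{\cH^1}\le K\|G\|_{\cH^1}$, uniformly in $a$. By the method of continuity from $a=0$, $\cA$ is invertible on $\cH^1$. Taking $G=-2f$ in these bounds and in \eqref{pair} proves \eqref{E1} and \eqref{U1}. For the second part of \eqref{E1} we use $-w_2=\cS_ff'+O(\delta[f'])$.

The operators $\re\cW$ and $\im\cW$ are linear combinations of the identity, $P^\mp_{\pm f,0}$ and $P^\mp_{\pm f,2f}$. These are defined for complex $f$ with $\|f'\|<\frac14$ and $|\arg f|<\pi/4$, and their values depend holomorphically on $f$. They are locally bounded on $\cH$ for $f\in W^{1,\infty}$, and on $\cH^1$ for $f\in C^{1+\gamma}$. Hence they are holomorphic as operator-valued maps in both settings, and so is $\cA^{-1}$ near real $f$.
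\end{proof}

A dot will denote the derivative with respect to $f$ in a direction $g\in C^{1+\gamma}$. Put $|g|_*=\|g\|_{C^\gamma}^\gamma\|g\|_{C^{1+\gamma}}^{1-\gamma}$.

\begin{lemma}\label{deriv}
Let $f\in\cO$ and $e=\delta[g]+(1+\delta)[f']\|g\|$. Then
\begin{equation}\label{E3}
[\dot\Omega]\le C([g]+e),\qquad[\dot\Psi-M_fg-w_1g]\le Ce.
\end{equation}
Moreover $\|\dot w\|+\|\dot N\|\le K|g|_*$, and
\begin{equation}\label{E5}
\|\dot N+\Lambda g+w_1g'\|_{C^\gamma}\le C\delta[g']+K|g|_*.
\end{equation}
\end{lemma}
\begin{proof}
Differentiate the integral for $V(z)$ at a fixed $z\notin\Gamma_f$ and integrate by parts. This shows that $\dot\Phi$ is the potential associated with the jump
\begin{equation}\label{Xi}
\dot\Omega-ig\omega/\zeta'.
\end{equation}
We evaluate at $\zeta(x)-i\eta$ and at $\bar\zeta(x)$, which move with $f$. Letting $\eta\to0$ in the integrated form of the resulting identity, we obtain
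\begin{equation}\label{Wdot}
\dot W=\cW\dot\Omega+igw-(P^-_{f,0}-\tfrac12)(ig\omega/\zeta')+bP^+_{-f,2f}(ig\omega/\bar\zeta'),\qquad\dot\Omega=2a\re\dot W-2g.
\end{equation}
By \eqref{E1}, $[g\omega/\zeta']+|a|[gw]\le Ce$. Hence $\cA\dot\Omega=-2g+O(e)$ and $\dot\Psi=\cS_fg+w_1g+O(e)$, which gives \eqref{E3}.

We now have $[\dot\Omega]+[\dot W]\le K\|g\|_{C^\gamma}$, while Lemma \ref{regular} gives $[\dot\Omega']+[\dot W']\le K\|g\|_{C^{1+\gamma}}$. By \eqref{interp},
\[
\|g'\|+\|\Lambda g\|+\|\dot\omega\|+\|\dot w\|+\|\dot N\|\le K|g|_*.
\]
Next we differentiate \eqref{w} and \eqref{omega}. The derivatives of the operators $P^\pm$ have norm at most $K\|g\|_{W^{1,\infty}}$ on $\cH$. So, up to errors $O(\eps[\dot\omega]+\eps[\dot w]+\delta[g']+K|g|_*)$, we have $\dot w=\cW\dot\omega$ and $\cA\dot\omega=-2g'$. As before, this implies
\[
[\dot w]\le C(1+\delta)[g']+K|g|_*,\qquad[\dot w_2+M_fg']\le C\delta[g']+K|g|_*.
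\]
Finally, $M_fg'-\Lambda g=\sum_{n\ge1}c_nE_{2nf}\Lambda g$ has seminorm at most $K\|g\|$, because $\inf f>0$. Since $\dot N=\dot w_2-\dot w_1f'-w_1g'$, the bound \eqref{E5} follows.
\end{proof}

The supremum of the velocity is not controlled by the slope. The next lemma compares it along a path of interfaces instead.

\begin{lemma}\label{path}
Let $f_s$, $0<s\le\ell$, be a $C^1$ path in $\cO$. Suppose that, as $s\to0$, it converges uniformly to some $f_0$ with $\inf f_0>0$, and that its slopes stay below a number less than $\eps_0$. Then for every $r>0$,
\[
U(f_\ell)\le U(f_0)+Cr^\gamma(1+\delta(f_\ell))[f_\ell']+Cr^{\gamma-1}\int_0^\ell(1+\delta(f_s))\big([\partial_sf_s]+[f_s']\,\|\partial_sf_s\|\big)ds.
\]
\end{lemma}
\begin{proof}
Fix $x$ and $y\ne0$, and put $g=\partial_sf_s$. The derivative in $s$ of $V(x+if_s(x)+iy)$ is $\dot V+igV'$. By \eqref{cauchy}, \eqref{Xi}, \eqref{E3} and \eqref{E1}, its modulus is at most $C|y|^{\gamma-1}(1+\delta)([g]+[f_s']\|g\|)$. For $|y|\ge r$ we integrate this bound, using \eqref{weak} at $s=0$. For $|y|<r$ we compare with the value at height $\pm r$, using (b) and \eqref{E1}.
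\end{proof}

Applied to a segment, with $r=\|f-\tilde f\|_{C^\gamma}$, the lemma gives
\begin{equation}\label{Ucont}
|U(f)-U(\tilde f)|\le K\|f-\tilde f\|_{C^\gamma}^\gamma\qquad(f,\tilde f\in\cO).
\end{equation}
Note also that a solution with values in $\cO$ is locally Lipschitz from $(0,T]$ into $C^\gamma$. Since $\|\dot N\|\le K|g|_*$, it belongs to $C^1((0,T];L^\infty)$.

\section{Maximum Principle and Decay Inequality for the Interface}\label{sec:max}
For a constant height $h>0$, the operator $L_h=\partial_xM_h=\sum c_n\Lambda e^{-2nh\Lambda}$ has the form
\[
L_hv(x)=\text{p.v.}\int(v(x)-v(x+y))\cK_h(y)\,dy,
\]
where
\[
\cK_h(y)=\frac1\pi\re\sum_{n\ge0}\frac{c_n}{(y+2inh)^2}=\frac1\pi\int_0^\infty\tau e^{-\tau|y|}\re\frac{1-be^{-2ih\tau}}{1-abe^{-2ih\tau}}\,d\tau .
\]
The real part under the integral lies between $\frac{1-b}{1-ab}$ and $\frac{1+b}{1+ab}$. Therefore, for every $h$,
\begin{equation}\label{kernel}
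\frac\theta{\pi y^2}\le\cK_h(y)\le\frac1{\theta\pi y^2},\qquad\theta=\frac{1-|b|}{1+|b|}.
\end{equation}

We use the following standard fact. If $v$ is $C^1$ in time with values in the bounded continuous functions, then $\sup_xv$ is locally Lipschitz. At almost every time, its derivative equals $\lim\partial_tv(x_n)$ along any maximizing sequence $x_n$.

In what follows $\delta_0=\delta_0(|b|)<\eps_0$ is a small constant, which we also decrease finitely many times.

\begin{proposition}\label{maxprin}
Along a solution with $\delta(f)\le\delta_0$, the function $\inf f$ is nondecreasing and $\sup f$ is nonincreasing.
\end{proposition}
\begin{proof}
Translate along an extremizing sequence and pass to a limit. By \eqref{weak} and the bound $\|N\|_{C^\gamma}\le K$, it suffices to prove the following. If $f\in\cO$ has $\delta(f)\le\delta_0$ and a global minimum (upper sign) or maximum (lower sign) $h$ at $x=0$, then $\pm N(f)(0)\ge0$.

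In our units, \eqref{darcy} says that $\nu u+\varrho e_2$ is curl free. Here $\nu$ equals $1+a$, $1-a$ and $(1-a)\frac{1+b}{1-b}$ in $D_1$, $D_2$ and $D_3$, while $\varrho=0$ above the interface and $\varrho=2$ below it. Let $\nu_0$ be the coefficient for the flat interface $y=h$, and let $S$ be the region between $y=h$ and $y=f(x)$. Then
\begin{equation}\label{curl}
\operatorname{curl}\big(\nu_0u\pm2\,\mathbf 1_S\,(e_2-au)\big)=0.
\end{equation}

Let $p_\eta$ be the Poisson kernel, $E=e^{-2h\Lambda}$ and $q=-\frac12(1-abE)^{-1}Hp_\eta$. We test \eqref{curl} with
\[
\varphi=\begin{cases}(1-bE)e^{-(y-h)\Lambda}q,&y>h,\\ (e^{-(h-y)\Lambda}-be^{-(h+y)\Lambda})q,&0<y<h,\\ (1-b)e^{-(h-y)\Lambda}q,&y<0.\end{cases}
\]
This function is continuous and piecewise harmonic. The flux $\nu_0\partial_y\varphi$ is continuous across $y=0$. Its value just below $y=h$ minus its value just above is $2\Lambda(1-abE)q=p_\eta'$. In each layer, $\varphi$ is an absolutely convergent combination of functions $Hp_{\eta+s}(x)$ with $s\ge|y-h|$. Hence
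\begin{equation}\label{testbound}
|\nabla^j\varphi|\le C(|x|+|y-h|+\eta)^{-1-j},\qquad j=0,1,2.
\end{equation}
Since $|u|\le K(1+|y|)^{\gamma-1}$ and $\psi$ is $\gamma$-H\"older, there are no contributions from infinity. With $u=(\partial_y\psi,-\partial_x\psi)$ we obtain
\[
\int_\R u_2(x,h)p_\eta\,dx=\int_{\R^2}\nu_0\nabla\psi\cdot\nabla\varphi=\pm2\int_S\big((1-au_2)\partial_x\varphi+au_1\partial_y\varphi\big).
\]

Now let $\eta\to0$. The left side tends to $N(f)(0)$, as $f'(0)=0$. On the right we may use dominated convergence, because $\int_Sx^{-2}=\int|f-h|x^{-2}dx<\infty$. In the limit, $2\partial_x\varphi(x,h)=\cK_h(x)$. On $S$ we have $|y-h|\le\delta|x|$ and $|au|\le2\delta$. So \eqref{kernel} and \eqref{testbound} give
\[
\pm N(f)(0)\ge\Big(\frac\theta\pi-C\delta\Big)\int_S\frac{dx\,dy}{x^2}\ge0.\qedhere
\]
\end{proof}

We turn to the linear equation
\begin{equation}\label{linear}
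\partial_tv+\partial_x(Mv+qv)=\partial_xR .
\end{equation}
Here $M$ is either $H$, or $M_f$, or an average $\int_0^1M_{f_s}ds$. The heights $f,f_s$ are positive, depend on time and have slopes at most $\eps$. We put $\eps=0$ if $M=H$.

\begin{lemma}\label{smooth}
Let $v(t),q(t)\in C^\gamma$ and $R(t)\in\cH$ satisfy \eqref{linear} for $0<t\le T$. Assume that $S_jv\in C([0,T];L^\infty)\cap C^1((0,T];L^\infty)$ for all $j$, and put $G=\eps^\gamma[v]+[q]\|v\|+[R]$. Then
\begin{equation}\label{blocks}
\begin{aligned}
\|\Delta_jv(t)\|&\le e^{-c2^jt}\|\Delta_jv(0)\|+C2^{j(1-\gamma)}\int_0^te^{-c2^j(t-s)}G(s)\,ds,\\
\|S_jv(t)\|&\le\|S_jv(0)\|+C2^{j(1-\gamma)}\int_0^tG(s)\,ds.
\end{aligned}
\end{equation}
Consequently, for $p\in[2,\infty]$,
\begin{equation}\label{schauder}
t^{1/p}\big(\|v(t)\|+t^\gamma[v(t)]\big)\le C\|v(0)\|_{L^p}+C\sup_{0<s\le t}s^{\gamma+1/p}G(s).
\end{equation}
\end{lemma}
\begin{proof}
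Fix $(x_0,t)$. Let $M^0$ and $q^0$ be obtained by freezing the heights and $q$ at $x_0$. The Poisson extension of $Hv$ is $\gamma$-H\"older in the closed half plane. So $(M-M^0)v+(q-q^0)v-R$ differs from a constant by at most $CG|x-x_0|^\gamma$. The kernels of $\partial_x\Delta_j$ and $\partial_xS_j$ have mean zero. Hence $v_j=\Delta_jv$ and $v_j=S_jv$ both satisfy
\[
|\partial_tv_j+q^0v_j'+Lv_j|\le C2^{j(1-\gamma)}G\quad\text{at }x_0,
\]
where the kernel of $L=\partial_xM^0$ obeys \eqref{kernel}.

Translates of $v_j$ along a maximizing sequence $x_n$ have a subsequence converging in $C^\infty_{\rm loc}$. The limit $\bar v$ attains its maximum $m=\sup v_j$ at $0$. Thus $v_j'(x_n)\to0$, and \eqref{kernel} gives $\liminf Lv_j(x_n)\ge\theta\Lambda\bar v(0)\ge0$.

For $v_j=\Delta_jv$ we can say more. Take a Schwartz function $\vartheta\ge0$ with integral one and with spectrum in a small neighborhood of the origin. Since $y^{-2}\ge c4^j\vartheta(2^jy)$,
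\begin{equation}\label{WZ}
\Lambda\bar v(0)\ge c2^j\Big(m-\int\bar v(y)\,2^j\vartheta(2^jy)\,dy\Big),
\end{equation}
and the last integral vanishes. Integrating in time, for both $v$ and $-v$, gives \eqref{blocks}.

For \eqref{schauder}, use Bernstein's inequality for $v(0)$, the fact that $\gamma+1/p<1$, and the bounds $[v]\le C\sup_j2^{j\gamma}\|\Delta_jv\|$ and $\|v\|\le\|S_Jv\|+C2^{-J\gamma}[v]$ with $2^J\approx1/t$.
\end{proof}

\section{Uniqueness and Instant Analyticity}\label{sec:local}
For a solution $f$, put
\[
\cD(t)=\delta(f(t))+t^\gamma[f'(t)].
\]

\begin{proposition}\label{unique}
Two solutions with the same initial value and with $\cD\le\delta_0$ on $(0,T]$ coincide.
\end{proposition}
\begin{proof}
Call them $f$ and $f+g$, and put $f_s=f+sg$. We first claim that $\delta(f_s)\le C\delta_0$ for $0\le s\le1$. This is clear if $a=0$. Otherwise $|a|\|N\|\le C\delta_0$ for both solutions, so $|a|\|g\|\le C\delta_0t$. Interpolating with $\|g'\|\le2\delta_0$ gives $|a|[g]\le C\delta_0t^{1-\gamma}$. Lemma \ref{path} with $r=t$, multiplied by $|a|$, now yields
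\[
\max_s\delta(f_s)\le C\delta_0\big(1+\max_s\delta(f_s)\big),
\]
and the claim follows.

By \eqref{E3}, $g$ solves \eqref{linear} with $M=\int_0^1M_{f_s}ds$ and $q=\int_0^1w_1(f_s)\,ds$. By \eqref{E1} and \eqref{E3}, $t^\gamma G\le C\delta_0^\gamma(\|g\|+t^\gamma[g])$. So \eqref{schauder} with $p=\infty$ bounds the finite number $\sup_t(\|g\|+t^\gamma[g])$ by half of itself.
\end{proof}

\begin{proposition}\label{local}
Let $f_0\in\cO$ with $\delta(f_0)\le\delta_0/2$. There is $T>0$, depending only on $|b|$ and on upper bounds for $\|f_0\|_{C^{1+\gamma}}$ and $1/\inf f_0$, and a solution on $[0,T]$ with $\cD\le\delta_0$. It is bounded in $C^{1+\gamma}$ and Lipschitz in time with values in $C^\gamma$. For $0<t<T$ it is analytic in $(x,t)$, and analytic in $t$ with values in $C^{1+\gamma}$.
\end{proposition}
\begin{proof}
In this proof $K$ refers to $f_0$. Put $q=w_1(f_0)$ and $\cL=\partial_t+\Lambda+q\partial_x$. Let $Y$ be the space of $F\in C([0,T];L^\infty)$ with $\|F\|_Y=\sup_t\|F\|_{C^\gamma}<\infty$. Let $X$ be the space of $g$ that are bounded in $C^{1+\gamma}$ and have $g(0)=0$ and $\partial_tg\in Y$.

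Suppose that $g\in X$ and $\cL g=F$. The first line of \eqref{blocks} for $v=g'$ gives $\sup[g']\le C\sup([F]+[q]\|g'\|)$. Also $\|g\|_{C^\gamma}\le T\|\partial_tg\|_Y$ and $\|\partial_tg\|_Y\le\|F\|_Y+K\sup\|g\|_{C^{1+\gamma}}$. By \eqref{interp}, for $T$ small in terms of $K$,
\begin{equation}\label{maxreg}
\sup[g']\le C\|F\|_Y,\qquad\|\partial_tg\|_Y\le K\|F\|_Y,\qquad\sup|g|_*\le KT^\gamma\|F\|_Y.
\end{equation}
The same holds with $q$ replaced by $sq$, $0\le s\le1$. For $s=0$ the equation is solved by the Poisson semigroup. By the method of continuity, $\cL:X\to Y$ is invertible.

For $(\lambda_1,\lambda_2)$ near $(0,1)$, the equation $\partial_tf=\lambda_1f'+\lambda_2N(f)$ is the fixed point problem
\[
F=\lambda_1f'+\lambda_2N(f)+(\Lambda+q\partial_x)(f-f_0),\qquad f=f_0+\cL^{-1}F.
\]
Consider the ball $\|F\|_Y\le2\|N(f_0)\|_{C^\gamma}+2$. On it, for small $T$, \eqref{maxreg}, \eqref{Ucont} and Lemma \ref{deriv} give
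\[
\inf f\ge\tfrac12\inf f_0,\qquad\cD\le\tfrac34\delta_0,\qquad\|w_1(f)-q\|\le KT^\gamma.
\]
By \eqref{E5} and \eqref{maxreg}, the derivative of the right side with respect to $F$ has norm at most
\[
C\delta_0+K(T^\gamma+|\lambda_1|+|\lambda_2-1|)\le\tfrac12 .
\]
So there is a fixed point $f^{\lambda_1,\lambda_2}$. It depends analytically on the parameters, by Lemma \ref{regular} and the implicit function theorem.

Let $f=f^{0,1}$. Undoing the translation and the time dilation, Proposition \ref{unique} shows that $f^{\lambda_1,\lambda_2}(x,t)=f(x+\lambda_1t,\lambda_2t)$. This gives both analyticity statements.
\end{proof}

\section{Proof of the Global Theorems}\label{sec:proof}
We first show that mollification preserves the hypothesis \eqref{hyp}.

\begin{lemma}\label{mollify}
Let $f_0$ be bounded, with $\inf f_0>0$ and $\eps=\|f_0'\|<\eps_0$. Put $f_s=e^{s^2\partial_x^2}f_0$ and $B=\|f_0\|_{\dot B^1_{\infty,1}}$. Then
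\[
U(f_s)\le2U(f_0)+C\eps,\qquad U(f_0)\le CBe^{C|a|B}.
\]
\end{lemma}
\begin{proof}
Write $U_s=U(f_s)$ and $\beta(s)=\sup_{s/2\le\tau\le s}\tau^\gamma([f_\tau']+[\partial_\tau f_\tau])$. The usual heat kernel bounds give
\[
\|\partial_sf_s\|+\beta(s)\le C\eps,\qquad\beta(s)\le C\sum_j2^j\|\Delta_jf_0\|\min\{(2^js)^\gamma,(2^js)^{-1}\}.
\]
Apply Lemma \ref{path} with $r=s$ to the path running from $f_s$ to $f_\tau$. After absorbing the maximum of $U$ along the path, we get
\begin{equation}\label{dyadic}
U_\tau\le U_s+C\beta(s)(1+|a|U_s),\qquad s/2\le\tau\le s.
\end{equation}
For small $\eps_0$, iteration gives $1+|a|U_\tau\le2(s/\tau)^{1/3}(1+|a|U_s)$ for all $\tau\le s$. Now apply Lemma \ref{path} with $r=s$ to the path from $f_0$ to $f_s$. Since $\gamma+\frac13<1$, the integral converges, and $U_s\le U(f_0)+C\eps(1+|a|U_s)$. This proves the first bound.

By \eqref{U1} with $r=s$, we have $U_s\to0$ as $s\to\infty$. Also $\sum_{n\in\mathbb Z}\beta(2^n)\le CB$. So \eqref{dyadic} and the discrete Gronwall inequality give $U_{2^n}\le CBe^{C|a|B}$ for all $n$. Let $n\to-\infty$ and use \eqref{weak}.
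\end{proof}

Corollary \ref{besov} follows from the second bound, since $\|f_0'\|\le CB\le C\|f_0\|_{\mathcal F^{1,1}}$ for bounded $f_0$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $f_0\in\cO$ and that $\delta(f_0)$ is small. Consider the solution of Proposition \ref{local} on an interval where $\cD\le\delta_0$. By \eqref{omega} and \eqref{E1}, $v=f'$ solves \eqref{linear} with
\[
M=M_f,\qquad q=w_1,\qquad R=w_2+M_ff',\qquad G\le C\delta_0^\gamma[f'].
\]
Thus \eqref{schauder} with $p=\infty$ gives, after absorption,
\begin{equation}\label{ap1}
\|f'(t)\|+t^\gamma[f'(t)]\le C\|f_0'\|.
\end{equation}
Next, $\|\partial_tf\|\le CU$ and $[\partial_tf]\le C(1+U)[f']$. We apply Lemma \ref{path} to the solution itself, with $r=t$, and use \eqref{ap1}. The result is
\[
U(f(t))\le U(f_0)+C\|f_0'\|\Big(1+\sup_{s\le t}U(f(s))\Big),
\]
and therefore
\begin{equation}\label{ap2}
U(f(t))\le2U(f_0)+C\|f_0'\|.
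\end{equation}

Together these give $\cD\le C\delta(f_0)$, which is at most $\delta_0/4$ if $\delta(f_0)$ is small enough. As $\cD$ is continuous, the bound $\cD\le\delta_0$ persists for as long as the solution is continued. Proposition \ref{maxprin} gives $\inf f_0\le f\le\sup f_0$. With \eqref{ap1}, this bounds $\|f\|_{C^{1+\gamma}}$ and $1/\inf f$ uniformly in time. So Propositions \ref{local} and \ref{unique} continue the solution by steps of fixed length, and it is global.

Now let $f_0$ be as in the theorem, with $k$ small. By Lemma \ref{mollify}, the data $f_s$ satisfy $\delta(f_s)\le Ck$, so they generate global solutions. These obey the height bounds, \eqref{ap1} and \eqref{ap2} uniformly in $s$. By \eqref{U1} with $r=1$, their time derivatives are bounded by $C(1+\|f_0\|)(1+t^{-\gamma})$, which is integrable at $t=0$.

A subsequence therefore converges locally uniformly as $s\to0$, to some $f\in C([0,\infty);L^\infty)$ with $f(0)=f_0$. By \eqref{weak}, $f$ is a solution and satisfies the stated bounds, with $\cD\le Ck$. In particular $|\sigma-1|=|aN|\le\frac12$. Restarting at positive times, Propositions \ref{local} and \ref{unique} show that $f$ is analytic. Proposition \ref{unique} also gives uniqueness, if $\bar k$ is a small multiple of $\delta_0$ and $k$ is small compared with $\bar k$.
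\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Since $\Psi=\cS_ff$, the function $v=f-h$ solves \eqref{linear} with $M=M_f$, $q=0$ and $R=(M_f-\cS_f)v$. By Lemma \ref{invert}, $G\le C\delta_0^\gamma[v]$. So \eqref{schauder} gives $\|f(t)-h\|\le Ct^{-1/p}\|f_0-h\|_{L^p}$.

Put $Q(t)=\|f'(t)\|+t^\gamma[f'(t)]$. Apply \eqref{blocks} to $v=f'$, starting at time $t/2$, and use $\|\Delta_jf'\|+\|S_jf'\|\le C2^j\|f-h\|$ at that time. As in the proof of \eqref{schauder},
\[
Q(t)\le Ct^{-1}\|f(t/2)-h\|+C\delta_0^\gamma\sup_{[t/2,t]}Q.
\]
Multiply by $t^{1+1/p}$, take the supremum over a bounded time interval, and absorb the last term.
\end{proof}

\section{Failure of the Rayleigh--Taylor Condition}\label{sec:counter}
Let $a\ne0$. We insert many small bumps at one point, at widely separated scales. Even bumps amplify the vorticity there without changing the slope. Odd bumps then turn this vorticity into normal velocity.

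For $f\in\cO$, let $Z(f)=(m,\omega,\sigma)$ be the values of $f'$, $\omega$ and $\sigma=1+a\Psi'$ at $x=0$. With $J=1+m^2$, define the vector fields
\[
Y_1=\frac1J\big(0,\,-a\omega,\,a\sigma\big),\qquad Y_2=\frac1J\Big(J,\;m\omega-2\sigma,\;\frac{1-a^2}2\,\omega+m\sigma\Big).
\]

\begin{lemma}\label{step}
Fix $g\in C_c^\infty(\R)$ and $L>0$. Let $f\in\cO$ satisfy $\|f'\|\le\eps_0/2$ and $U(f)\le L$. If $\eta>0$ is small, and $r>0$ is small in terms of $f$ and $\eta$, then $\tilde f=f+\eta r\,g(\cdot/r)$ satisfies
\begin{gather*}
1+U(\tilde f)\le(1+C_g\eta)(1+U(f)),\\
Z(\tilde f)=Z(f)+\eta\big(\Lambda g(0)\,Y_1+g'(0)\,Y_2\big)(Z(f))+o(\eta).
\end{gather*}
The constant $C_g$ does not depend on $L$, and the error $o(\eta)$ is uniform in $f$.
\end{lemma}
\begin{proof}
The scaling $f\mapsto f(r\,\cdot)/r$ preserves $Z$ and $U$. So we may assume that $r=1$, $[f']\le\eta$ and $\inf f\ge1/\eta$. Put $f_s=f+s\eta g$ for $0\le s\le1$. Lemma \ref{path} gives the bound on $U$ for every $f_s$.

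It is enough to prove the expansion along a subsequence of any sequence of such $f$ with $\eta\to0$. Write $\Omega_s,W_s$ for the potentials of $f_s$. By \eqref{E1}, \eqref{E3} and \eqref{Wdot},
\begin{equation}\label{stepbounds}
[\Omega_s']+[W_s']+[\Omega_s-\Omega_0]+[W_s-W_0]\le C_{g,L}\,\eta.
\end{equation}
By \eqref{interp}, along a subsequence the functions $f_s'$, $\omega(f_s)$ and $w(f_s)$ converge locally uniformly to constants $m,\omega,w$ that do not depend on $s$.

Now pass to the limit in \eqref{Wdot} at $f_s$, in the direction $g$. The functions $\dot\Omega,\dot W$ are bounded in $\cH$. The reflected terms tend to constants by \eqref{cauchy}, since $\inf f\to\infty$. The operator $P^-_{f_s,0}-\frac12$ is unchanged by vertical translations. By (a) it tends to the same operator for a line of slope $m$, which is $-\frac i2H$. So every locally uniform limit satisfies, in $\cH$ and with $\zeta'=1+im$,
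\begin{equation}\label{frozen}
\dot W=-\tfrac i2H\big(\dot\Omega-ig\omega/\zeta'\big)+igw,\qquad\dot\Omega=2a\re\dot W-2g.
\end{equation}

Write $w\zeta'=\tau-iN$ with $\tau,N$ real, so that $\omega=2a\tau-2m$ and $\sigma=1-aN$. The real part of the first equation is $J\re\dot W=-\frac\omega2Hg+(N+m\tau)g$. Substituting this, and then taking the imaginary part, we find
\begin{equation}\label{solved}
J\dot\Omega=-a\omega Hg+(m\omega-2\sigma)g,\qquad J\im\dot W=\sigma Hg+qg,
\end{equation}
where $q=\tau-mN-\frac{a\omega}2$. Note that $aq=\frac{1-a^2}2\omega+m\sigma$.

The limit is therefore unique. Integrating in $s$, we see that $(\Omega_1-\Omega_0)/\eta$ and $\im(W_1-W_0)/\eta$ converge to the functions $\dot\Omega$ and $\im\dot W$ given by \eqref{solved}. By \eqref{stepbounds} their derivatives converge too. Evaluating these at $0$ gives the expansion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(i)]
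Start from $f=h_2+g_0$, with $g_0\in C_c^\infty$ nonzero and very small. Since $\cA\Omega=-2f$, the vorticity $\omega$ is not identically zero. After a translation, $Z(f)=(m_0,\omega_0,\sigma_0)$ with $\omega_0\ne0$.

Along $Y_2$, the pair $(\omega,\sigma)$ obeys a linear system with coefficients depending on $m$. At $(m_0,\omega_0,0)$ the last component of $Y_2$ is nonzero. So for one choice of sign, and an arbitrarily short time $T_2$, the flow of $\pm Y_2$ carries this point into $\{\sigma<0\}$. By linearity and continuity, it does the same to $(m_0,\omega,\sigma)$ whenever $\omega\omega_0>0$ and $|\sigma/\omega|$ is small. The flow of $-\operatorname{sgn}(a)Y_1$ fixes $m$ and the sign of $\omega$, and makes $\sigma/\omega$ decay exponentially. It therefore brings $Z(f)$ to such a point in a finite time $T_1$.

Choose an even bump $g$ with $\Lambda g(0)=-\operatorname{sgn}a$, and an odd bump with $g'(0)=\pm1$. Apply Lemma \ref{step} $\lceil T_1/\eta\rceil$ times with the even bump, and then $\lceil T_2/\eta\rceil$ times with the odd one. Each time we choose a new, sufficiently small $r$. Throughout, $1+U\le2e^{C_g(T_1+T_2)}(1+U(f))$, so a single $L$ serves for all steps.

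The slope changes only in the support of the new bump, where it is at most $|m|+C_g\eta$. Hence it never exceeds $\|g_0'\|+T_2+C_g\eta$, and the lemma remains applicable. The successive values of $Z$ form an Euler scheme, with local error $o(\eta)$, for the two flows. For small $\eta$ the final interface thus has $\sigma(0)<0$.

As $r\to0$, a bump tends to zero in $L^2\cap L^\infty$. It also tends weakly to zero in $\dot H^{3/2}$, where its norm is $\eta\|g\|_{\dot H^{3/2}}$. So each step adds at most $C_g\eta^2$ to the squared $H^{3/2}$ norm, and all steps together add at most $C_g(T_1+T_2)\eta$. Choosing $g_0$, then $T_2$, then $\eta$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(ii)]
Add to the interface just constructed a small multiple of $|x|^{3/2}$, cut off smoothly away from $0$. The norms stay small, and $\sigma(0)<0$ by Lemma \ref{regular}. Suppose that a solution bounded in $C^{1+\gamma}$ starts from this $f_0$. After decreasing $T$, it stays in $\cO$ and has $\sigma\le-c_0<0$ on $I\times[0,T]$, where $I$ is an interval around $0$. Constants $K$ now depend on this solution.

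The kernel of $P^-_{f,0}-E_0^-$ is a constant multiple of $\partial_y\log\frac{\zeta(y)-\zeta(x)}{y-x}$. Its principal value integral in $y$ is zero. It is bounded by $K|x-y|^{\gamma-1}$, and its $x$-derivative by $K|x-y|^{\gamma-2}$. Splitting the integral at twice the increment shows that this operator maps $\cH$ to $\dot C^{2\gamma}$, because $2\gamma<1$. The reflected term in \eqref{w} lies in $\cH$ and is Lipschitz. Hence $w+\frac i2H(\omega/\zeta')$ is bounded in $\dot C^{2\gamma}$.

Put $v=f'$, and let $D$ be either of the operators $2^{-j}\partial_x\Delta_j$ and $2^{-j}\Lambda\Delta_j$, with $j\ge0$. If $F$ is smooth and $z\in C^\gamma$ is vector valued, Taylor's formula gives
\[
|D(F(z))(x)-F'(z(x))Dz(x)|\le K2^{-2\gamma j}.
\]
Apply this to $\omega/\zeta'$ and to $W'=w\zeta'$. At each point, up to errors of size $K2^{-2\gamma j}$, we get
\[
DW'=-\tfrac i2\big(HD\omega-i(\omega/\zeta')HDv\big)+iwDv,\qquad D\omega=2a\re DW'-2Dv.
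\]
This is the system \eqref{frozen}, with coefficients evaluated at that point. By \eqref{solved}, $JD\Psi'=\sigma HDv+qDv$ up to the same error. Since $\partial_tv=-\partial_x\Psi'$, the blocks $v_j=\Delta_jv$ satisfy
\[
\Big|\partial_tv_j+\frac\sigma J\Lambda v_j+\frac qJv_j'\Big|\le K2^{j(1-2\gamma)}.
\]

Take $\chi\in C_c^\infty(I)$ with $\chi=1$ near $0$. The commutators with $\chi$ are bounded, so $\chi v_j$ satisfies the same inequality. In \eqref{WZ}, applied to $\pm\chi v_j$ at a positive maximum, the integral is at most $K2^{-j}$. Since $\sigma\le-c_0$ there, $m_j=\|\chi v_j\|$ obeys
\[
\frac{d}{dt}m_j\ge c_12^jm_j-K2^{j(1-2\gamma)}
\]
for some $c_1>0$. But $m_j(T)\le K$, and so $m_j(0)\le K2^{-2j/3}$.

On the other hand, near $0$ the function $f_0'$ is a smooth function plus a nonzero multiple of $\operatorname{sgn}(x)|x|^{1/2}$. By scaling, $m_j(0)\ge c_22^{-j/2}$ for large $j$, with $c_2>0$. This is a contradiction.
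\end{proof}

\begin{thebibliography}{99}
\bibitem{AMW} H. Abels, B.-V. Matioc and C. Walker, Well-posedness of the gravity-driven Muskat problem in the critical Besov space $B^{1+1/p}_{p,1}(\R)$, arXiv:2612.15014.
\bibitem{AG} D. Alonso-Or\'an and R. Granero-Belinch\'on, Global existence and decay of the inhomogeneous Muskat problem with Lipschitz initial data, arXiv:2108.11111.
\bibitem{An} S. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
\bibitem{BCG} L. C. Berselli, D. C\'ordoba and R. Granero-Belinch\'on, Local solvability and turning for the inhomogeneous Muskat problem, Interfaces Free Bound. 16 (2014).
\bibitem{Cam} S. Cameron, Global well-posedness for the 2D Muskat problem with slope less than 1, arXiv:1704.08401.
\bibitem{CCFGL} \'A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo and M. L\'opez-Fern\'andez, Rayleigh--Taylor breakdown for the Muskat problem with applications to water waves, Ann. of Math. 175 (2012).
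\bibitem{CHN} K. Chen, R. Hu and Q.-H. Nguyen, Well-posedness for local and nonlocal quasilinear evolution equations in fluids and geometry, arXiv:2407.05313.
\bibitem{CG} D. C\'ordoba and F. Gancedo, A maximum principle for the Muskat problem for fluids with different densities, Comm. Math. Phys. 286 (2009).
\bibitem{DGN} H. Dong, F. Gancedo and H. Q. Nguyen, Global well-posedness for the one-phase Muskat problem, arXiv:2103.02656.
\bibitem{GGPS} F. Gancedo, E. Garc\'ia-Ju\'arez, N. Patel and R. M. Strain, On the Muskat problem with viscosity jump: global in time results, Adv. Math. 345 (2019).
\bibitem{GS} R. Granero-Belinch\'on and S. Shkoller, Well-posedness and decay to equilibrium for the Muskat problem with discontinuous permeability, arXiv:1611.06147.
\bibitem{KL} H. Koch and T. Lamm, Geometric flows with rough initial data, Asian J. Math. 16 (2012).
\bibitem{MP} B.-V. Matioc and G. Prokert, The $N$-dimensional gravity driven Muskat problem, arXiv:2602.09786.
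\bibitem{Ng} H. Q. Nguyen, Global solutions for the Muskat problem in the scaling invariant Besov space $\dot B^1_{\infty,1}$, arXiv:2103.14535.
\bibitem{PS} N. Patel and N. Shankar, Global results for the inhomogeneous Muskat problem, arXiv:2102.07754.
\bibitem{PC} T. Pernas-Casta\~no, Local-existence for the inhomogeneous Muskat problem, arXiv:1604.01660.
\bibitem{WZ} H. Wang and Z. Zhang, A frequency localized maximum principle applied to the 2D quasi-geostrophic equation, Comm. Math. Phys. 301 (2011).
\bibitem{Zl} A. Zlato\v s, The 2D Muskat problem II: stable regime small data singularity on the half-plane, arXiv:2401.14660.
\end{thebibliography}

\end{document}
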